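\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\tclub}{\mbox{\textsc{2-Club}}}
\newcommand{\MCC}{\textsc{Multicolored Clique}}
\newcommand{\decprob}[3]{\begin{center}\begin{minipage}{0.9\linewidth}%
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}\end{center}}

\title{Simpler Hardness Proofs for the 2-Club Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \tclub{} problem asks whether a graph has an induced subgraph of diameter at most two on at least $\ell$ vertices. Hartung, Komusiewicz, Nichterlein, and Such\'y showed that, even for inputs of diameter three, it is W[1]-hard with respect to the \emph{$h$-index} and NP-hard for constant \emph{degeneracy}. We give a simpler proof of this result. For degeneracy five, a triangle and one vertex per non-edge of a tripartite graph suffice. For the $h$-index, we keep the cycles of the original reduction but control the distances between them with a single clique. This clique can be made logarithmically small, which shows that the exponent $2^h$ of the known XP-algorithm is nearly optimal under the exponential time hypothesis.
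\end{abstract}

\section{Introduction}
Communities in social and biological networks are seldom complete subgraphs. A common way to model them is to ask only for small diameter~\cite{Mok79}. A \emph{2-club} is a vertex set $S$ in which any two non-adjacent vertices have a common neighbor that also lies in $S$.

\decprob{2-Club}{A graph $G$ and an integer $\ell$.}{Does $G$ have a 2-club with at least $\ell$ vertices?}

Such networks tend to be sparse and to have few vertices of high degree, so one would like to exploit these features algorithmically. Hartung et al.~\cite{HKNS} proved that there are strong limits to this. Our aim is a proof of their result that is short and easy to check.

\subsection{Related Work}
\tclub{} is NP-hard~\cite{BLP02}, also on graphs of diameter three~\cite{BBT05}. It is fixed-parameter tractable for the solution size and for the maximum degree~\cite{SKMN12}. For the vertex cover number, a double-exponential running time is unavoidable under the exponential time hypothesis (ETH)~\cite{DLLPT25}.

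Extending the conference paper~\cite{HKN13}, Hartung et al.~\cite{HKNS} classified the problem for many structural parameters. They solve it in $f(h)\cdot n^{2^h+O(1)}$ time on graphs of $h$-index~$h$. Their main hardness result \cite[Lemma~2 and Corollaries~1--3]{HKNS} consists of two reductions from \MCC{} with $k$ colors. Both output graphs of diameter three, one with $h$-index at most $k+7$ and one with degeneracy five.\footnote{Numbers and comparisons refer to the arXiv version of May 2013. The anchor gadget printed there needs a repair, since a vertex of $V_\alpha$ has no common neighbor with $u_\beta$. The journal version is quoted in~\cite{KNNP} with degeneracy six. We prove the stronger bound five.} The proof uses vertex gadgets, two coloring gadgets, and an anchor gadget with four large twin classes and seven further vertices, and it tracks their interplay through seven properties. Later work transfers the degeneracy result~\cite{KNNP} and the algorithm~\cite{JMS25} to variants of the problem. We know of no simpler proof of the two reductions.

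\subsection{Structural Parameters}
The \emph{$h$-index} of a graph is the largest $h$ for which $h$ vertices have degree at least $h$. The \emph{degeneracy} is the largest minimum degree of a subgraph. The \emph{clique cover number} is the least number of cliques that together contain all vertices. The \emph{domination number} is the least number of closed neighborhoods that do so. The \emph{distance to bipartite graphs} is the least number of vertex deletions that make the graph bipartite.

\subsection{Our Contribution}
In Section~\ref{sec:main} we prove the main hardness result in full, with $k+5$ in place of $k+7$. The simplification comes from treating the two parameters separately.

For degeneracy, no vertex, anchor, or coloring gadget is needed. We add to a tripartite graph a set of vertices that fits into every solution, after which the problem is exactly \textsc{Independent Set}. Representing a compatible pair by a private common neighbor is an old device~\cite{BBT05,HKNS}, and the passage to tripartite graphs is due to Poljak~\cite{Pol74}.

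For the $h$-index, we take the following ideas from~\cite{HKNS}: cycles attached in rotation to three anchors, two special vertices per cycle that encode its color, edge-vertices with three cycle neighbors, and large sets that force the anchors into the solution. The new ingredient is one clique $C$, which replaces the coloring gadget and all four auxiliary vertices of the anchor gadget. The forcing sets simply act as one more color. Most of the distance analysis then reduces to asking when two subsets of $C$ are disjoint. The same proof improves the ETH bound from $n^{o(h)}$ to $n^{o(2^h/\sqrt h)}$.

Section~\ref{sec:other}, which the main proof does not use, adds short proofs of the hardness results of~\cite{HKNS} for the other three parameters defined above.

\subsection{Preliminaries}
Graphs are finite and simple. For the input graph $G=(V,E)$ of a reduction we write $n=|V|$ and $m=|E|$. The size of a maximum independent set of $G$ is $\alpha(G)$. Our main source problem is the following.

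\decprob{Multicolored Clique}{A graph $G=(V,E)$, an integer $k$, and a map $\chi\colon V\to\{1,\dots,k\}$.}{Does $G$ have a clique of $k$ vertices with pairwise different colors?}

It is NP-hard and W[1]-hard with respect to $k$~\cite{FHRV09}. Under the ETH it has no $f(k)\cdot n^{o(k)}$-time algorithm for any computable $f$~\cite{CHKX06,CFK15}. These facts and the NP-hardness of \textsc{Independent Set} are the only results we use without proof.

\section{Degeneracy and $h$-Index}\label{sec:main}

\begin{theorem}\label{thm:main}
From an instance $(G,k,\chi)$ of \MCC{} one can compute in polynomial time
\begin{enumerate}
\item[a)] an equivalent \tclub{} instance of diameter three and degeneracy five, and
\item[b)] an equivalent \tclub{} instance of diameter three and $h$-index at most $k+5$.
\end{enumerate}
\end{theorem}

We assume $2\le k\le n$, since other instances are trivial. We delete all edges between vertices of the same color, so that every clique is multicolored. By adding isolated vertices we also ensure $n\ge k+3$. In particular, $n\ge5$ and some color occurs twice.

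\subsection{Degeneracy}

\begin{proof}[Proof of Theorem~\ref{thm:main}a)]
Let $\overline G$ be the complement of $G$, and let it have $\overline m\ge1$ edges. Obtain $F$ by replacing each edge $\{u,v\}$ of $\overline G$ by a path $u,x,y,v$. Then $F$ splits into three independent sets: $V_1=V$, the set $V_2$ of all vertices $x$, and the set $V_3$ of all vertices $y$.

We recall why $\alpha(F)=\alpha(\overline G)+\overline m$~\cite{Pol74}. An independent set of $\overline G$ can be extended by one inner vertex of each path. Conversely, whenever an independent set of $F$ contains both ends $u,v$ of a path, we may exchange $u$ for $x$. After all such exchanges it consists of an independent set of $\overline G$ and at most one inner vertex per path.

\medskip\noindent\textbf{Construction.}
The graph $G'$ contains the vertices of $F$, but none of its edges. Add a triangle $R=\{r_1,r_2,r_3\}$ and join $r_i$ to all of $V_i$. For each pair of distinct vertices $u,v$ that are non-adjacent in $F$, add a \emph{connector} with the five neighbors $u,v,r_1,r_2,r_3$. Let $B$ consist of $R$ and all connectors, and set $\ell=|B|+\overline m+k$.

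\medskip\noindent\textbf{Correctness.}
Every vertex of $G'$ has a neighbor in $R$. Hence each vertex of $B$ reaches every vertex in at most two steps via $R$. Two vertices of $F$ that are non-adjacent in $F$ share a connector. Two that are adjacent in $F$ lie in different sets $V_i$ and share no connector, so they have no common neighbor in $G'$.

Thus every 2-club meets $V(F)$ in an independent set of $F$, and $B\cup I$ is a 2-club for every independent set $I$ of $F$. A maximum 2-club therefore has size $|B|+\overline m+\alpha(\overline G)$. This is at least $\ell$ exactly if $G$ has a clique of size $k$.

\medskip\noindent\textbf{Parameters.}
The triangle $R$ dominates $G'$, and $F$ has an edge, so the diameter is three. Deleting first the connectors, then $V(F)$, and then $R$ removes only vertices of current degree at most five. The degeneracy is exactly five, because $R$, five vertices of $V_1$, and the ten connectors of these five induce a subgraph of minimum degree five.
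\end{proof}

\subsection{$h$-Index}
To keep degrees small, we spread each vertex of $G$ over a long cycle. A large 2-club will contain each cycle entirely or not at all, and at most one cycle per color.

\begin{proof}[Proof of Theorem~\ref{thm:main}b)]
Let $V=\{0,\dots,n-1\}$ and $M=3n^2+m$.

\medskip\noindent\textbf{Construction.}
Start with a set $A=\{a_0,a_1,a_2\}$ of \emph{anchors}, indexed modulo three, and a clique $C=\{c_0,\dots,c_k\}$. Put $T_i=\{c_i\}$. A \emph{ring} is a cycle $z_0,z_1,\dots$ of length divisible by three in which each $z_j$ is also joined to $a_j$. Add
\begin{itemize}
\item for each $v\in V$, a ring $Z_v=(z^v_0,\dots,z^v_{3n-1})$;
\item for each $\{u,v\}\in E$ with $u<v$, an \emph{edge-vertex} $e_{uv}$ joined to $z^u_{3v}$, $z^u_{3v+1}$, and $z^v_{3u+2}$;
\item a ring $Z_*$ of length $3M$, and a set $W$ of $M$ vertices, each joined to all three anchors.
\end{itemize}
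Every vertex outside $A\cup C$ receives a \emph{label}, which is a subset of $C$, and is joined to the vertices of its label:
\begin{center}
\begin{tabular}{l|ccccc}
vertex & $z^v_0$ & $z^v_1$ & in $W$ & in $Z_*$ & any other\\ \hline
label & $T_{\chi(v)}$ & $C\setminus T_{\chi(v)}$ & $T_0$ & $C\setminus T_0$ & $C$
\end{tabular}
\end{center}
The resulting graph $G'$ has no further edges. With $B=A\cup C\cup W\cup Z_*$, it has $|B|+M$ vertices. We set
\[
\ell=|B|+3nk+\tbinom k2 .
\]

The sets $T_i$ are distinct and nonempty, and they have the same size, which is less than $|C|/2$. Hence any two labels other than the $T_i$ intersect, and $T_i$ meets $C\setminus T_j$ for $i\neq j$. In other words:
\begin{itemize}
\item[$(*)$] Two disjoint labels are either both among $T_0,\dots,T_k$, or they are $T_i$ and $C\setminus T_i$ for the same $i$.
\end{itemize}

\noindent\emph{Claim.} $G$ has a clique of size $k$ $\Leftrightarrow$ $G'$ has a 2-club of size at least $\ell$.

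\medskip
``$\Rightarrow$'': Let $K$ be a clique of size $k$. Let $S$ consist of $B$, the rings $Z_v$ with $v\in K$, and the edge-vertices $e_{uv}$ with $u,v\in K$. Then $|S|=\ell$. We check three kinds of pairs in $G'[S]$.

\emph{A vertex of $C$ and any other vertex.} Since $C$ is a clique and labels are nonempty, $c\in C$ is within distance two of all vertices outside $A$. Moreover, $c$ is joined to all of $W$ or to all of $Z_*$, and each of these sets contains a neighbor of every anchor.

\emph{An anchor and a vertex outside $C$.} The anchors are adjacent to $W$ and reach each other through it. A ring vertex and its two ring neighbors are together adjacent to all three anchors. So are the three ring neighbors of an edge-vertex. All these neighbors lie in $S$.

\emph{Two labeled vertices.} If the labels intersect, there is a common neighbor in $C$. Otherwise we use $(*)$. All vertices with a label among $T_0,\dots,T_k$ are adjacent to $a_0$. Vertices labeled $T_0$ and $C\setminus T_0$ lie in $W$ and $Z_*$, so they share an anchor. For $i\ge1$, the only vertices of $S$ labeled $T_i$ and $C\setminus T_i$ are $z^v_0$ and $z^v_1$, where $v$ is the vertex of color $i$ in $K$. These two are adjacent.

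\medskip
``$\Leftarrow$'': Let $S$ be a 2-club with $|S|\ge\ell$. As $\ell>|B|$, fewer than $M$ vertices lie outside $S$. So for each $j$, the set $S$ contains a vertex of $W$ and one of the $M$ neighbors of $a_j$ on $Z_*$. These two are non-adjacent and have disjoint labels, so $a_j$ is their only common neighbor. Thus $A\subseteq S$.

All neighbors of anchors lie in $W$ or on rings. Hence the only path of length at most two from $z^v_j$ to $a_{j+1}$ passes through the successor of $z^v_j$ on its ring. It follows that $S$ contains all of $Z_v$ or none of it. Let $K=\{v\in V\mid Z_v\subseteq S\}$. Likewise, $e_{uv}$ reaches $a_0$ in two steps only through $Z_u$, and $a_2$ only through $Z_v$. So $e_{uv}\in S$ implies $u,v\in K$.

If $u\ne v$ have the same color, then $z^u_0$ and $z^v_1$ have distance at least three in $G'$. Indeed, they lie on different rings, have different anchors and disjoint labels, and are adjacent to no edge-vertex. Therefore $|K|\le k$. Now
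\[
|B|+3nk+\tbinom k2\;\le\;|S|\;\le\;|B|+3n|K|+|E(G[K])|
\]
forces $K$ to be a clique of size $k$. This proves the claim.

\medskip\noindent\textbf{Parameters.}
Each ring vertex is adjacent to at most one edge-vertex, so every labeled vertex has degree at most $|C|+4$. There are only $|C|+3$ other vertices. Hence the $h$-index is at most $|C|+4=k+5$.

As seen above, each vertex of $C$ is within distance two of all vertices, and so are the anchors of one another. Every vertex outside $A$ has a neighbor in $C$. Thus the diameter is at most three. It equals three because some color occurs twice.
\end{proof}

Theorem~\ref{thm:main} yields the three consequences drawn in~\cite{HKNS}.

\begin{corollary}
On graphs of diameter three, \tclub{} is NP-hard for degeneracy five and W[1]-hard with respect to the $h$-index $h$. Under the ETH it has no $n^{o(h)}$-time algorithm on these graphs.
\end{corollary}

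The last bound can be raised with the standard trick of encoding colors by subsets of a small ground set.

\begin{corollary}\label{cor:eth}
Under the ETH, there is no computable $f$ such that \tclub{} can be solved in $f(h)\cdot n^{o(2^h/\sqrt h)}$ time on $n$-vertex graphs of $h$-index $h$.
\end{corollary}
\begin{proof}
The proof of Theorem~\ref{thm:main}b) uses only the properties of the sets $T_i$ listed just before $(*)$. Let $t\ge1$ be minimal with $\binom{2t+1}{t}\ge k+1$. Take $|C|=2t+1$, and let $T_0,\dots,T_k$ be distinct $t$-element subsets of $C$. Then $2t\le h\le 2t+5$. By minimality, $\binom{2t-1}{t-1}\le k$, and hence $2^h/\sqrt h=O(k)$. An algorithm as in the statement would thus solve \MCC{} in $g(k)\cdot n^{o(k)}$ time for a computable $g$.
\end{proof}

\section{Distance to Bipartite Graphs, Domination Number, and Clique Cover Number}\label{sec:other}
The next statement covers Theorems~1--3 of~\cite{HKNS}. One counting argument replaces the hierarchies of large twin classes used there.

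\begin{proposition}
\tclub{} is NP-hard on graphs of diameter three that have
\begin{enumerate}
\item[a)] distance one to bipartite graphs and domination number two, or
\item[b)] clique cover number three.
\end{enumerate}
\end{proposition}
\begin{proof}
We reduce from \textsc{Independent Set} on a graph $G=(V,E)$ with $m\ge1$. Both graphs $G'$ below contain $V$, a set $V^*$ with two copies $v',v''$ of each $v\in V$, and one vertex for each $e\in E$, joined to the two ends of $e$. Let $b$ be the number of vertices of $G'$ outside $V\cup V^*$. We show that a maximum 2-club has size $b+n+\alpha(G)$.

In both graphs, $v$ has distance three from its copies. Given a 2-club $S$, let $I$ be the set of vertices of $V$ that have a copy in $S$. Then $S\cap I=\emptyset$, so $|S\cap(V\cup V^*)|\le n+|I|$. Let $\mu$ be the number of edges of $G[I]$. Deleting one end of each of them shows $|I|-\mu\le\alpha(G)$. For the upper bound it therefore suffices that $S$ misses at least $\mu$ vertices outside $V\cup V^*$. For the lower bound, fix a maximum independent set $J$ and obtain $S_J$ from $V(G')$ by removing $J$ and the copies of $V\setminus J$. This set has the required size, and we must show that it is a 2-club.

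a) Join $v'$ and $v''$ to $V\setminus\{v\}$. Add adjacent vertices $p$ and $q$, join $p$ to $V\cup E$, and join $q$ to $V^*$. Then $G'$ contains a triangle, while $G'-p$ is bipartite with sides $V\cup\{q\}$ and $E\cup V^*$. The edge $\{p,q\}$ dominates $G'$, and $v$ has no common neighbor with its copies. So the diameter is three and the domination number is two.

An edge $e\subseteq I$ could reach a copy in $S$ only through an end of $e$. Neither end is in $S$, so $S$ misses all $\mu$ such edges. In $S_J$, all vertices outside $V^*$ are equal or adjacent to $p$. Each copy in $S_J$ is adjacent to $q$ and to all of $V\setminus J$. It reaches $p$ and the other copies through $q$, and each edge through an end outside $J$.

b) Add a set $D$ of $m$ vertices and a vertex $r$ joined to $D$. For each ordered pair of distinct $u,v\in V$, add a vertex $x_{uv}$ joined to $u,v',v'',r$, and call the set of these vertices $X$. Turn $V\cup D$, $V^*\cup\{r\}$, and $E\cup X$ into cliques. Any two of these cliques are linked by an edge, and $v$ has no common neighbor with its copies, so the diameter is three. One vertex from each of $D$, $V^*$, and $E$ gives an independent set, so the clique cover number is three.

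An edge $e$ reaches $D$ in two steps only through an end of $e$. Hence $S$ misses all $\mu$ edges inside $I$, or it misses all $m\ge\mu$ vertices of $D$. In $S_J$, each vertex of $V\cup V^*\cup\{r\}$ has a neighbor in $X$ and so reaches $E\cup X$. The set $D$ reaches $X$ and $V^*$ through $r$, and each edge through an end outside $J$. Finally, $u\in V\setminus J$ reaches $r$ through $D$, and the copies of $v\in J$ through $x_{uv}$.
\end{proof}

\section{Conclusion}
Once the two parameters are separated, hardness for constant degeneracy is a direct translation of \textsc{Independent Set}, and hardness for the $h$-index needs only rings and labels. Two questions suggest themselves. First, what is the smallest degeneracy for which \tclub{} is NP-hard? Second, can the factor $\sqrt h$ between the exponent in Corollary~\ref{cor:eth} and that of the algorithm in~\cite{HKNS} be removed?

\end{document}
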